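\documentclass[a4paper,reprint,nofootinbib,floatfix,pre]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Po}{\mathrm{Po}}

\begin{document}

\title{A sharp replica symmetry breaking transition under the Nishimori conditions in epidemic inference on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A posterior distribution may split into many distant clusters, a form of replica symmetry breaking (RSB) that defeats local sampling algorithms. Numerical cavity computations have suggested that RSB occurs, under the Nishimori conditions, when the sources of a deterministic Susceptible-Infectious epidemic are inferred from one snapshot. We prove that this model has an RSB phase and determine its nature. Consider a random regular graph of any degree $d\ge3$, with seed probability $\gamma$. Let $K$ be the number of individuals that one seed reaches, and set $u=K(1-\gamma)^K$. For large $K$, the posterior shatters when $u$ lies between $\kappa\sqrt{\ln K}$ and $\ln K$, where $\kappa\simeq3.134$ is explicit. We compute the complexity to leading order and show that local Markov chains need exponential time to mix. Both boundaries are asymptotically sharp: at each of them an overlap jumps from $0$ to $1$. We also prove a sum rule for the spin-glass susceptibility, valid on every graph and at every observation time, which excludes static RSB. The symmetry breaking is therefore dynamic.
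\end{abstract}
\maketitle

\section{Introduction}

Bayesian inference turns data into a probability distribution over their possible explanations. When an explanation involves many variables, the usefulness of this posterior depends on its geometry. If its weight is divided among distant clusters, a local Monte Carlo algorithm sees only one of them. Statistical physics calls this replica symmetry breaking (RSB) and distinguishes two kinds \cite{KMRSZ}. In a \emph{static} RSB phase a few clusters dominate, and the overlap between two samples fluctuates. In a \emph{dynamic} one there are exponentially many clusters, each of exponentially small weight.

The Nishimori conditions hold when the posterior is built from the true prior and likelihood. They are expected to forbid static RSB while allowing dynamic RSB \cite{ZK}. The first statement is a theorem for broad classes of models, after a small amount of side information is added \cite{Mon,BP}.

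Epidemic inference has called this picture into question. Belief Propagation (BP) for the Susceptible-Infectious (SI) model \cite{Alt} can fail to converge under the Nishimori conditions \cite{Ghio,BBM}. Braunstein, Budzynski, Mariani and Ricci-Tersenghi \cite{BBMR} studied deterministic spreading on random $3$-regular graphs, observed at time $8$. They measured an instability of the replica symmetric (RS) cavity solution for seed probabilities in $[0.00542,0.0152]$ and interpreted it as a continuous RSB transition. They left open whether a discontinuous transition exists. Dell'Abate and Budzynski \cite{DB} have since found numerical evidence of static RSB in a different model, whose prior is itself glassy. They note that Ref.~\cite{BBMR} does not decide whether the epidemic phase is static or dynamic.

Here we treat the model of Ref.~\cite{BBMR} rigorously. We prove that it has an RSB phase whenever the degree or the observation time is large. We locate both ends of this phase and compute its complexity, see Table~\ref{tab}. We also prove that static RSB never occurs, for any value of the parameters.

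\begin{table}[b]
\caption{Phase diagram to leading order for large ball size $K$. Here $L=\ln K$ and $u=K(1-\gamma)^K$, while $q_0$ and $q_1$ are the inter-state and intra-state overlaps.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Phase & Range & $q_0$ & $q_1$\\ \hline
Liquid & $u<\kappa\sqrt L$ & 0 & 0\\
Dynamic RSB & $\kappa\sqrt L<u<L$ & 0 & 1\\
Recovery & $u>L$ & 1 & 1
\end{tabular}
\end{ruledtabular}
\end{table}

The model is a group testing problem \cite{AJS} whose pools are overlapping balls. For random pools, the all-or-nothing transition that corresponds to our jump of $q_0$ is known \cite{TAS,NZ,COGHWZ}, and Lovig and Zadik \cite{LZ} proved an overlap gap that slows down the Monte Carlo search for the signal. Our main concern is the equilibrium posterior where recovery is impossible, and the threshold $\kappa\sqrt{\ln K}$ at which it shatters. Clustering in the related hitting set problem was studied with the cavity method in Ref.~\cite{MT}.

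Three earlier ideas enter the proofs. Deducing shattering from a gap around a planted configuration is the strategy of Achlioptas and Coja-Oghlan \cite{AC}. Recursive rearrangements on trees were studied by Semerjian \cite{Sem}. Our sum rule is in the spirit of the squared-covariance identities of Refs.~\cite{MNC,Mon}, with the seed probability in the role of the noise level.

\section{Methods}

\subsection{Epidemic inference on networks}

\paragraph{SI model on graphs}
Let $G=(V,E)$ have $N$ vertices. Each vertex is a \emph{seed} independently with probability $\gamma\in(0,1)$. We write $X$ for the set of seeds, $x_i=\mathbb I[i\in X]$, and $P$ for this prior. As in Ref.~\cite{BBMR}, the transmission rate is $\lambda=1$, so the infection time of a vertex is its distance from $X$. Let $B_\ell(X)$ be the set of vertices within distance $\ell$ of $X$. At the observation time $T\ge1$ the infected set is $B(X):=B_T(X)$.

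\paragraph{Posterior and Nishimori conditions}
We observe the snapshot $\Ob=B(X)$. The posterior is
\begin{equation}
P(Y|\Ob)=\frac{\gamma^{|Y|}(1-\gamma)^{N-|Y|}}{P(\Ob)}\,\mathbb I[B(Y)=\Ob],
\end{equation}
and $\langle\cdot\rangle$ denotes its average. Since the true $\gamma$ is used, a posterior sample averaged over $\Ob$ has law $P$.

\subsection{Ensemble average}

\paragraph{Parameters}
Unless stated otherwise, $G$ is a uniform random $d$-regular graph with $d\ge3$. Set
\begin{equation}
K=\frac{d(d-1)^T-2}{d-2},\quad L=\ln K,\quad u=K(1-\gamma)^K .
\end{equation}
Thus $K$ is the size of a ball of radius $T$ in the $d$-regular tree. For small $\gamma$, $u$ is close to the mean number of \emph{private} vertices of a seed, those that no other seed reaches.

We always let $N\to\infty$ first. The symbols $o(\cdot)$ and $O(\cdot)$ then refer to $K\to\infty$, uniformly in $d$, $T$ and the allowed $\gamma$, at a fixed margin $\varepsilon\in(0,1/10)$. This covers $d=3$ with $T$ large, and also $T=1$ with $d$ large. The letter $c$ denotes positive constants that may depend on all parameters except $N$.

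\paragraph{Order parameters}
The inter-state and intra-state overlaps are
\begin{align}
q_0&=\frac1N\sum_i\frac{\mathrm{Var}\,\E[x_i|\Ob]}{\gamma(1-\gamma)},\\
q_1&=\lim_{\ell\to\infty}\lim_{N\to\infty}\frac1N\sum_i
\frac{\mathrm{Var}\,\E[x_i|\Ob,X\setminus B_\ell(i)]}{\gamma(1-\gamma)},
\end{align}
averaged over $G$. Statements about $q_0$ apply to all its limit points as $N\to\infty$. The summand in $q_1$ depends only on a finite neighborhood of $i$ and decreases with $\ell$. Hence its limits exist and can be computed on the tree. Clearly $0\le q_0\le q_1\le1$.

The inequality $q_1>q_0$ expresses long-range point-to-set correlations \cite{MS}. In the cavity method it signals a non-trivial solution of the one-step RSB equations at Parisi parameter $1$ \cite{MM}. Our proofs do not use this correspondence.

\paragraph{Cavity solutions}
On the infinite tree, the \emph{uninformed} solution is the law of $X$ given the snapshot in $B_\ell(i)$, as $\ell\to\infty$. The \emph{informed} solution is the limit of its law given the whole snapshot and $X\setminus B_\ell(i)$. Both exist by martingale convergence.

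\section{Results}

\subsection{RSB phase transition}

\paragraph{Phase diagram}
Let $\varphi(\alpha)=1-\alpha+\alpha\ln\alpha$ be the Poisson rate function, and define
\begin{equation}
\kappa^{-2}=\max_{0\le\alpha\le1}\alpha\varphi(\alpha).
\end{equation}
The maximizer $\alpha_*\simeq0.2847$ solves $1-\alpha+2\alpha\ln\alpha=0$. This gives $\varphi(\alpha_*)\simeq0.3577$ and $\kappa\simeq3.134$.

\begin{theorem}\label{t1}
The overlaps behave as follows.
\begin{enumerate}
\item[(i)] If $u\le(1-\varepsilon)\kappa\sqrt L$, then $q_0$ and $q_1$ are $o(1)$.
\item[(ii)] If $(1+\varepsilon)\kappa\sqrt L\le u\le(1-\varepsilon)L$, then $q_0=o(1)$ and $q_1=1-o(1)$.
\item[(iii)] If $u\ge(1+\varepsilon)L$, then $q_0$ and $q_1$ are $1-o(1)$.
\end{enumerate}
\end{theorem}

In terms of the seed probability, regime (ii) extends from $\gamma_{\rm r}$ to $\gamma_{\rm d}$, where
\begin{align}
K\gamma_{\rm r}&=\ln K-\ln\ln K+o(1),\\
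K\gamma_{\rm d}&=\ln K-\tfrac12\ln\ln K-\ln\kappa+o(1).
\end{align}

\paragraph{Clusters and complexity}
We measure distances with the metric $\|X-Y\|=\max(|X\setminus Y|,|Y\setminus X|)$.

\begin{theorem}\label{t2}
Let $K$ be large, let $u$ be in regime (ii), and put $\eta=L\exp[-(1+\varepsilon)\kappa\varphi(\alpha_*)\sqrt L]$. With probability tending to one, $G$ has the following property. With probability at least $1-e^{-cN}$ over $\Ob$, there are disjoint sets of configurations, called clusters, such that:
\begin{enumerate}
\item[(a)] Their total posterior weight is at least $1-e^{-cN}$.
\item[(b)] Each has diameter at most $\eta\gamma N$, and any two are more than $L\eta\gamma N$ apart.
\item[(c)] Their number is $\exp[(L-u+o(L))\gamma N]$, and each has weight at most $\exp[-(L-u-o(L))\gamma N]$.
\item[(d)] Suppose a Markov chain preserves the posterior and changes at most $L\eta\gamma N$ sites per step. Started from a posterior sample, it stays in one cluster for $e^{cN}$ steps with probability at least $1-e^{-cN}$.
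\end{enumerate}
\end{theorem}

The complexity is therefore
\begin{equation}
\Sigma=(1+o(1))\,\gamma\,(\ln K-u)>0 .
\end{equation}
By (c) and (d), Glauber dynamics and every chain with moves of sublinear size have exponential mixing time.

\paragraph{Origin of the threshold}
A heuristic argument explains the constant $\kappa$. Suppose that a fraction $e^{-s}$ of the seeds are free to move. Covering a given vertex with one of them costs a factor of about $e^{-s}$, while deleting a seed gains a factor $1/\gamma\approx e^L$. A seed is thus free if it has fewer than $L/s$ private vertices. Their number is nearly Poisson with mean $u$, so self-consistency requires $s=u\varphi(\alpha)$ with $\alpha=L/(us)$. This reads $u^2\alpha\varphi(\alpha)=L$, which has a solution in $[0,1]$ exactly when $u\ge\kappa\sqrt L$.

The proofs are in the appendices. Appendix~\ref{aA} gives local estimates and proves Theorem~\ref{t1}(iii). Appendix~\ref{aB} proves Theorems~\ref{t2} and \ref{t1}(ii). Appendix~\ref{aC} proves Theorem~\ref{t1}(i) by constructing the rearrangements.

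\subsection{Stability of the RS solution}

A continuous RSB transition of the de Almeida--Thouless or Kesten--Stigum type is marked by a divergence of the spin-glass susceptibility
\begin{equation}
\chi_i(\gamma)=\sum_{j\ne i}\E\big[(\langle x_ix_j\rangle-\langle x_i\rangle\langle x_j\rangle)^2\big].
\end{equation}

\begin{theorem}\label{t3}
For every finite graph, every $T$ and every vertex $i$,
\begin{equation}\label{sum}
\int_0^1\chi_i(\gamma)\,d\gamma\le1 .
\end{equation}
The same bound holds for the uninformed and informed solutions on the infinite regular tree. Moreover, for every $\gamma\in(0,1)$, the overlap $Q=|Y\cap Y'|/N$ of two posterior samples on a finite graph satisfies
\begin{equation}\label{therm}
\E[\langle Q^2\rangle-\langle Q\rangle^2]\le C_\gamma N^{-1/8},
\end{equation}
where $C_\gamma$ depends only on $\gamma$.
\end{theorem}

The proof is in Appendix~\ref{aD}, which also treats other local observables such as infection times. The theorem applies in particular to $d=3$ and $T=8$. The posterior has no static RSB there, and neither tree solution has infinite susceptibility on an interval of $\gamma$.

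\section{Discussion and Perspectives}

Epidemic inference does break replica symmetry under the Nishimori conditions. The breaking is dynamic, and it traps local Monte Carlo algorithms for an exponential time. A test based on the susceptibility would miss it, since $\chi_i$ is finite for almost every $\gamma$ inside the shattered phase.

Theorems~\ref{t1} and \ref{t2} are asymptotic and do not cover the value $K=766$ studied in Ref.~\cite{BBMR}. At that value $\kappa\sqrt L$ still exceeds $L$. Theorem~\ref{t3} does cover it, and shows that the instability measured there is not a sign of static RSB. That measurement follows first moments of the perturbation, which also respond to a uniform shift of all messages. An instability of this mode could make BP oscillate without any RSB. We offer this only as a conjecture.

Several questions remain. In regimes (i) and (iii) we prove $q_1-q_0=o(1)$, but neither exact equality nor rapid mixing. Our arguments also use $\lambda=1$, and it would be useful to know how much transmission noise the shattered phase tolerates.

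\begin{thebibliography}{99}
\bibitem{KMRSZ} F. Krzakala, A. Montanari, F. Ricci-Tersenghi, G. Semerjian, and L. Zdeborov\'a, Proc. Natl. Acad. Sci. USA \textbf{104}, 10318 (2007).
\bibitem{ZK} L. Zdeborov\'a and F. Krzakala, Adv. Phys. \textbf{65}, 453 (2016).
\bibitem{Mon} A. Montanari, Eur. Trans. Telecommun. \textbf{19}, 385 (2008).
\bibitem{BP} J. Barbier and D. Panchenko, Commun. Math. Phys. \textbf{393}, 1199 (2022).
\bibitem{Alt} F. Altarelli, A. Braunstein, L. Dall'Asta, A. Lage-Castellanos, and R. Zecchina, Phys. Rev. Lett. \textbf{112}, 118701 (2014).
\bibitem{Ghio} D. Ghio, A. L. M. Aragon, I. Biazzo, and L. Zdeborov\'a, arXiv:2303.17704.
\bibitem{BBM} A. Braunstein, L. Budzynski, and M. Mariani, Phys. Rev. E \textbf{108}, 064302 (2023).
\bibitem{BBMR} A. Braunstein, L. Budzynski, M. Mariani, and F. Ricci-Tersenghi, Phys. Rev. E \textbf{111} (2025), arXiv:2502.13249.
\bibitem{DB} A. V. Dell'Abate and L. Budzynski, arXiv:2608.02373.
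\bibitem{AJS} M. Aldridge, O. Johnson, and J. Scarlett, arXiv:1902.06002.
\bibitem{TAS} L. V. Truong, M. Aldridge, and J. Scarlett, arXiv:2001.10137.
\bibitem{NZ} J. Niles-Weed and I. Zadik, arXiv:2102.12422.
\bibitem{COGHWZ} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, A. S. Wein, and I. Zadik, arXiv:2206.07640.
\bibitem{LZ} M. Lovig and I. Zadik, arXiv:2410.09231.
\bibitem{MT} M. M\'ezard and M. Tarzia, Phys. Rev. E \textbf{76}, 041124 (2007).
\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, in \emph{Proc. 49th IEEE FOCS} (2008), p. 793.
\bibitem{Sem} G. Semerjian, J. Stat. Phys. \textbf{130}, 251 (2008).
\bibitem{MNC} S. Morita, H. Nishimori, and P. Contucci, J. Phys. A \textbf{37}, L203 (2004).
\bibitem{MS} A. Montanari and G. Semerjian, J. Stat. Phys. \textbf{125}, 23 (2006).
\bibitem{MM} M. M\'ezard and A. Montanari, J. Stat. Phys. \textbf{124}, 1317 (2006).
\bibitem{BHJ} A. D. Barbour, L. Holst, and S. Janson, \emph{Poisson Approximation} (Oxford University Press, 1992), Chap. 2.
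\bibitem{Gri} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, 1999), Theorem 2.38.
\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random Graphs} (Wiley, 2000), Chaps. 2 and 9.
\end{thebibliography}

\appendix

\section{Local statistics of the snapshot}\label{aA}

\subsection{Notation and geometry}

Put $b=d-1$ and $p=(1-\gamma)^K$. Then $b^T\le K\le db^T/(d-2)\le3b^T$ and $T\le2L$. Unless stated otherwise, Appendices \ref{aA}--\ref{aC} assume $1/L\le u\le2L$, so that $\gamma=(1+o(1))L/K$ and $p=K^{-1+o(1)}$. Define an integer $J\ge0$ by
\begin{equation}
b^J\le\Lambda<b^{J+1},\qquad \Lambda=\exp(L^{2/3}).
\end{equation}
Note that $\Lambda=K^{o(1)}$, that $\Lambda\gg e^{O(\sqrt L)}$, and that $3J<T$ for large $K$.

A seed $v$ \emph{covers} the vertices of $B(v)$. A \emph{hole} of $X$ is a vertex covered by no seed of $X$. A \emph{candidate} is a vertex whose ball contains no hole. Every configuration compatible with the snapshot consists of candidates.

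On the tree, let $\omega(a,a')=|B(a)\cap B(a')|$. If $a$ and $a'$ are at distance $r\ge1$, then
\begin{equation}\label{geo}
\omega(a,a')\le\min\{2K/3,\ 4b^{T-r/2}\},
\end{equation}
and $\omega=0$ for $r>2T$. Indeed, $B(a')$ misses the $b^T$ vertices at distance $T$ from $a$ in the branches not containing $a'$. Also, the intersection is the ball of radius $T-r/2$ around the midpoint of the path from $a$ to $a'$. Summing over spheres gives $\sum_w\omega(v,w)^2=O(TK^2)$.

By convexity in $n$,
\begin{equation}\label{cvx}
(1-\gamma)^{K-n}\le p+2p^{1/6}\,n/K\qquad(0\le n\le5K/6).
\end{equation}

\subsection{The number of holes}

\begin{lemma}\label{poi}
On the tree, the following hold.
\begin{enumerate}
\item[(a)] If $D\subset B(v)\cup B(v')$, the number of holes in $D$ is within total variation distance $K^{-1/6+o(1)}$ of the Poisson law $\Po(p|D|)$.
\item[(b)] If $u\le3L/2$, then given $v\notin X$, the vertex $v$ is a candidate with probability at most $e^{-u+o(L)}$.
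\end{enumerate}
\end{lemma}

Part (a) also holds for the holes of $X\setminus v$, since $X\setminus v=X$ with probability $1-\gamma$.

\begin{proof}
(a) By \eqref{geo} and \eqref{cvx}, the hole indicators of $a\ne a'$ have covariance at most $2p^{7/6}\omega(a,a')/K$. Moreover
\[
\sum_{a,a'\in D}\omega(a,a')=\sum_w|B(w)\cap D|^2=O(TK^2).
\]
The sum $\Delta$ of these covariances is thus at most $K^{-1/6+o(1)}$. For indicators that are decreasing functions of independent variables, the Stein--Chen method bounds the distance to the Poisson law by $\Delta$ plus the sum of the squared means \cite{BHJ}. The latter sum is at most $2Kp^2$.

(b) Root the tree at $v$ and let $Z=B_{3J}(v)$. For each $h$ of depth $J+1$, let $D_h$ be the vertices of its subtree with depth in $[T-J,T]$. Their balls lie in the union of $Z$ and that subtree.

Condition on the seeds in $Z$, and let $D_h'\subset D_h$ be the vertices they leave uncovered. The events that $D'_h$ contains a hole are now independent. Each is at least as likely as it is for the same fixed set under the prior. By Bonferroni's inequality, their probabilities sum to at least
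\[
p\sum_h|D_h'|-\sum_h(p|D_h|)^2-\Delta=p\sum_h|D'_h|-o(1).
\]
Here we used that there are more than $\Lambda$ sets $D_h$, all of equal size.

If $Z$ has no seed, then $\sum_h|D_h'|\ge K(1-3/\Lambda)$. If it has exactly one, then $\sum_h|D'_h|\ge b^T\ge K/3$. The probability of finding no hole is therefore at most
\[
2e^{-u}+2\gamma|Z|e^{-u/3}+(\gamma|Z|)^2 .
\]
Since $\gamma|Z|=e^{-L+o(L)}$ and $u\le3L/2$, this proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{t1}(iii)}

Let $\psi(\gamma)$ be the probability in Lemma~\ref{poi}(b), and let $\gamma_0$ correspond to $u=(1+\varepsilon)L$. Then $\psi(\gamma_0)\le\gamma_0^{1+\varepsilon/2}$ for large $K$. The probability of an increasing event satisfies $\psi(\gamma_0^\theta)\le\psi(\gamma_0)^\theta$ for $\theta\ge1$ \cite{Gri}. Hence $\psi(\gamma)\le\gamma^{1+\varepsilon/2}$ for all $\gamma\le\gamma_0$.

Estimating $x_i$ by the indicator that $i$ is a candidate thus has mean squared error $o(\gamma)$. The posterior mean does at least as well, and its error is $\gamma(1-\gamma)(1-q_0)$. \qed

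\section{Shattering above the threshold}\label{aB}

In this appendix $u_*=(1+\varepsilon)\kappa\sqrt L\le u\le(1-\varepsilon)L$, and
\begin{gather*}
s=\varphi(\alpha_*)u_*,\qquad m_0=\eta\gamma N=Le^{-s}\gamma N,\\
\rho=L^4e^{-s},\qquad k_0=\lceil\alpha_*u_*\rceil,\qquad k_1=\lceil u_*/250\rceil .
\end{gather*}

\subsection{Expansion of the graph}

\begin{lemma}\label{exp}
With probability tending to one, $G$ has the following property. If the sets $U_1,U_2,\dots$ are at mutual distance greater than $2J$, and their union $U$ has at most $\rho N/K$ vertices, then
\[
\sum_i|B(U_i)|-|B(U)|=O(L\rho^2N).
\]
\end{lemma}

\begin{proof}
We may use the configuration model, which is simple with probability bounded away from zero as $N\to\infty$ \cite{JLR}. Put $n=\rho N/K$ and fix $U$. Let $\partial_t$ be the set of vertices at distance $t$ from $U$. Let $f_t\le db^tn$ count the half-edges at $\partial_t$ that are not matched to $\partial_{t-1}$.

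At step $t<T$, reveal the partners of these half-edges one by one. Call a pairing a collision if it leads to a vertex already discovered, and let $C_t$ count the collisions. At most $\rho N$ vertices are ever discovered, so each pairing is a collision with conditional probability at most $2\rho$. For $t\ge J$, Chernoff's bound gives
\[
\Pr(C_t\ge16\rho db^tn)\le e^{-16\rho db^tn}\le e^{-16\rho\Lambda n}\le e^{-3Ln}.
\]
There are at most $(eK/\rho)^n\le e^{2Ln}$ sets $U$. We may therefore assume $C_t\le16\rho db^tn$ for all $U$ and all $J\le t<T$.

Now $|\partial_{t+1}|\ge f_t-2C_t$, and $f_{t+1}\ge d|\partial_{t+1}|-f_t\ge bf_t-2dC_t$. Iterating,
\[
|B(U)|\ge\Phi(U)-O\Big(\sum_{t=J}^{T-1}b^{T-1-t}C_t\Big),
\]
where $\Phi(U)=|B_J(U)|+f_J\sum_{t=J}^{T-1}b^{t-J}$. The error term is $O(L\rho^2N)$. Finally $|B(U_i)|\le\Phi(U_i)$, and the separation gives $\Phi(U)=\sum_i\Phi(U_i)$.
\end{proof}

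From now on $G$ satisfies Lemma~\ref{exp}. We also assume that $B_{3T}(v)$ is a tree for all but a fraction of vertices that vanishes as $N\to\infty$. This too holds with probability tending to one \cite{JLR}.

\subsection{Typical configurations}

A seed $v$ is \emph{isolated} if no other seed lies within distance $4J$. It is \emph{good} if it is isolated, $B_{3T}(v)$ is a tree, and the following hold.
\begin{enumerate}
\item[(G1)] $B(v)$ contains at least $k_0$ holes of $X\setminus v$.
\item[(G2)] For every $w\ne v$ within distance $2J$, the symmetric difference $B(v)\triangle B(w)$ contains at least $k_1$ holes of $X\setminus v$.
\item[(G3)] If $a\in B(v)$ is a hole of $X\setminus v$, every other vertex within distance $2J$ of $a$ is covered at least twice by $X\setminus v$.
\end{enumerate}

\begin{lemma}\label{good}
On the tree, a seed fails to be isolated with probability at most $K^{-1+o(1)}$. It fails to be good with probability at most $(1+o(1))e^{-s}$.
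\end{lemma}

\begin{proof}
Isolation fails with probability at most $3\Lambda^4\gamma$. For (G1), use Lemma~\ref{poi}(a) and the bound $\Pr(\Po(\mu)\le\alpha\mu)\le e^{-\mu\varphi(\alpha)}$ for $\alpha\le1$. The failure probability is at most $e^{-s}+K^{-1/6+o(1)}$.

For (G3) there are at most $3K\Lambda^2$ pairs $(a,a')$ to consider. A violation requires that $X\setminus v$ have no seed in $B(a)$ and at most one in $B(a')\setminus B(a)$. The latter set has at least $K/3$ vertices, so the total probability is at most $K^{-1/3+o(1)}$.

For (G2) we list at most nine sets, each of size at least $2K/5$, such that every $B(v)\triangle B(w)$ contains one of them.
\begin{itemize}
\item If $d\ge10$, split the branches at $v$ into two groups of at least $b/2$ branches. For each group take its vertices at distance $T$ from $v$.
\item If $4\le d\le9$, take for each branch the $b^T\ge K/2$ vertices at distance $T$ that lie outside it.
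\item If $d=3$, take the three sets $B(v)\triangle B(w')$ with $w'$ adjacent to $v$, and the six sets $B(v)\setminus B(w')$ with $w'$ at distance two. Their sizes are at least $2K/3$ and $K/2$. They suffice because $B(v)\cap B(w)\subset B(w')$ whenever $w'$ lies between $v$ and $w$.
\end{itemize}
By Lemma~\ref{poi}(a), (G2) fails with probability at most $9e^{-0.4\varphi(0.01)u_*}+K^{-1/6+o(1)}$. This is $o(e^{-s})$, because $0.4\varphi(0.01)>0.37>\varphi(\alpha_*)$.
\end{proof}

Let $\varpi$ be the probability that a vertex of the tree is a candidate. Lemma~\ref{poi}(b) gives $\gamma\le\varpi\le e^{-u+o(L)}$. Call $X$ \emph{typical} if:
\begin{itemize}
\item its size differs from $\gamma N$ by at most $\gamma N/L$;
\item at most $2e^{-s}\gamma N$ seeds are not good, and at most $e^{-2s}\gamma N$ are not isolated;
\item it has at most $(1+1/L)pN$ holes and at most $2\varpi N$ candidates.
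\end{itemize}
Changing one $x_i$ alters each count by an amount bounded independently of $N$. By the bounded differences inequality \cite{JLR}, $X$ is typical with probability at least $1-e^{-cN}$.

\subsection{The overlap gap}

Call $X$ \emph{rigid} if it is typical and no typical $Y$ with $B(Y)=B(X)$ satisfies
\begin{equation}\label{gap}
m_0<|X\setminus Y|\le Lm_0,\qquad|Y\setminus X|\le|X\setminus Y|.
\end{equation}

\begin{lemma}\label{rig}
$X$ is rigid with probability at least $1-e^{-cN}$.
\end{lemma}

\begin{proof}
Suppose that typical $X$ and $Y$ have the same snapshot and satisfy \eqref{gap}. We extract a witness for this event and then bound the expected number of witnesses.

\emph{The witness.} Put $m=|X\setminus Y|$. Let $R$ be the good seeds of $X$ that are not in $Y$, so that $(1-2/L)m\le|R|\le m$. Let $A=Y\setminus X$, and let $A'\subset A$ be the elements that are isolated in $Y$.

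By isolation, the pairs in $R\times A'$ at distance at most $2J$ form a matching. Let $n_1$ be its size and $n_0=|R|-n_1$. The matched pairs and the remaining single vertices of $R\cup A'$ form groups at mutual distance greater than $2J$. Let $W$ consist of $B(A\setminus A')$ and all vertices covered by two different groups. Since $2m\le\rho N/K$, Lemma~\ref{exp} gives
\begin{equation}\label{W}
|W|\le e^{-2s}\gamma NK+O(L\rho^2N)\le L^8e^{-s}mK .
\end{equation}

Each private vertex of a seed $v\in R$ must be covered by $A$. If $v$ is unmatched, all its private vertices therefore lie in $W$, and by (G1) there are at least $k_0$. Suppose that $v$ is matched to $w$. The set $B(w)\setminus B(v)$ has no hole of $X\setminus v$, because $B(w)\subset B(X)$. By (G2), $v$ then has at least $k_1$ private vertices outside $B(w)$, and these lie in $W$.

We obtain a set $S\subset W$ of $n=k_0n_0+k_1n_1$ private vertices, with $m\le n\le k_0m\le\rho N/K$. They are at mutual distance greater than $2J$ by (G3), and their balls have $K$ vertices each. Moreover
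\begin{equation}\label{wit}
R\subset X,\qquad X\cap B(S)\subset R .
\end{equation}
A witness is a tuple $(m,R,A,A',S)$ with the sizes, separations and inclusions just described. These conditions involve only $G$.

\emph{First moment.} For a fixed witness, Lemma~\ref{exp} gives $|B(S)|\ge nK-O(L\rho^2N)$. As $\gamma L\rho^2N=o(m)$, the event \eqref{wit} has probability at most $\gamma^{|R|}p^ne^m$. Fix $m,n_0,n_1$ and sum over witnesses, using $\gamma N/m\le e^s$.
\begin{itemize}
\item The choice of $R$, weighted by $\gamma^{|R|}$, contributes at most $(e\gamma N/|R|)^{|R|}=e^{o(L)m}$.
\item The matched vertices of $A'$ contribute at most $(1+3\Lambda^2)^m=e^{o(L)m}$.
\item The rest of $A$ has at most $m-n_1\le n_0+2m/L$ elements. It contributes at most $(N/m)^{m-n_1}e^m\le e^{Ln_0+o(L)m}$.
\item The choice of $A'\subset A$ contributes at most $2^m$.
\item By \eqref{W}, the choice of $S$, weighted by $p^n$, contributes at most $(ep|W|/n)^n\le e^{-sn+o(L)m}$.
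\end{itemize}
The definition of $\kappa$ gives $sk_0\ge(1+\varepsilon)^2L$ and $sk_1\ge L/100$. The total is thus at most
\[
\exp[-2\varepsilon Ln_0-Ln_1/100+o(L)m]\le e^{-m_0},
\]
since $n_0+n_1\ge m/2$. There are at most $(N+1)^3$ triples $(m,n_0,n_1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Two rigid configurations with the same snapshot cannot be at a distance in $(m_0,Lm_0]$. Among rigid configurations compatible with $\Ob$, being within distance $m_0$ is therefore an equivalence relation. Its classes are the clusters, which proves (b).

The mean posterior weight of the non-rigid configurations equals their prior probability. Lemma~\ref{rig} and Markov's inequality give (a). A chain as in (d) can leave its cluster only through a non-rigid configuration. Stationarity and a union bound over time give (d), after decreasing $c$.

We turn to (c). The number of snapshots with at most $(1+1/L)pN$ holes is at most
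\[
\exp[(1+1/L)pN\ln(e/p)]=e^{(u+o(L))\gamma N}.
\]
Hence $P(\Ob)\ge e^{-(u+o(L))\gamma N}$, except with probability $e^{-cN}$. A typical $Y$ has $P(Y)\le e^{-(L-o(L))\gamma N}$, and so
\begin{equation}\label{wt}
P(Y|\Ob)\le e^{-(L-u-o(L))\gamma N}.
\end{equation}
A cluster has at most $(eN/2m_0)^{2m_0}=e^{o(L)\gamma N}$ elements. This bounds its weight and, by (a), gives the lower bound on the number of clusters.

For $0<\beta\le2$, the number of sets of at most $\beta\gamma N$ candidates is at most
\begin{equation}\label{cnt}
(2e\varpi/\beta\gamma)^{\beta\gamma N}\le e^{(\beta(L-u)+o(L))\gamma N}.
\end{equation}
Taking $\beta=1+1/L$ gives the upper bound. \qed

\subsection{Proof of Theorem \ref{t1}(ii)}

Fix $\delta\in(0,1)$ and a typical $Y$ compatible with $\Ob$. A compatible typical $Y'$ with $|Y\cap Y'|\ge\delta\gamma N$ is specified by a subset of $Y$ and at most $(1+1/L-\delta)\gamma N$ further candidates. By \eqref{wt} and \eqref{cnt}, all such $Y'$ together have weight at most $e^{-(\delta\varepsilon-o(1))L\gamma N}$. Since $\sum_i\E\langle x_i\rangle^2=\E\langle|Y\cap Y'|\rangle$, we get $q_0\le\delta+o(1)$. As $\delta$ is arbitrary, $q_0=o(1)$.

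For $q_1$, fix $i$ and $\ell$. Let $Y$ be a conditionally independent copy of $X$ given $(\Ob,X\setminus B_\ell(i))$. The mean conditional variance of $x_i$ is $\frac12\Pr(x_i\ne y_i)$. Choose a representative in each cluster. Let $X^\circ$ be that of the cluster of $X$, with $X^\circ=X$ if $X$ is not rigid.

For large $N$ we have $|B_\ell(i)|\le m_0$, so $X^\circ=Y^\circ$ whenever both configurations are rigid. Therefore
\[
\tfrac12\Pr(x_i\ne y_i)\le\Pr(i\in X\triangle X^\circ)+e^{-cN}.
\]
Averaging over $i$ and using $|X\triangle X^\circ|\le2m_0$ gives $q_1\ge1-2\eta/(1-\gamma)$. \qed

\section{Rearrangements below the threshold}\label{aC}

We prove Theorem~\ref{t1}(i) on the tree. First suppose $u<1/L$. The ball $B(i)$ contains a hole of $X\setminus i$ with probability at most $K(1-\gamma)^{K-1}=K^{1/K}u^{1-1/K}=o(1)$. When it contains none, $\E[x_i|\Ob,X\setminus i]=\gamma$. Hence $q_1=o(1)$.

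From now on $1/L\le u\le u_*:=(1-\varepsilon)\kappa\sqrt L$, and $z=\gamma/(1-\gamma)$. A quantity is \emph{negligible} if it is at most $L^{O(1)}/\Lambda$.

\subsection{Two kinds of moves}

Let $\HH$ be the rooted tree in which every vertex has $b$ children, viewed as a branch of the $d$-regular tree. Let $\HH_a$ be the subtree rooted at $a$. For $X\subset\HH$ drawn from the prior, write $B_\HH(X)=B(X)\cap\HH$. Let $\Ev_t$ be the event that $X$ has no seed of depth at most $t$.

A \emph{move} is a randomized rule that reads and changes a fixed finite set of sites. It either fails or outputs a configuration $X'$. It has \emph{load} at most $M$ if, for all events $\mathcal A$,
\[
\Pr(\text{success},\,X'\in\mathcal A)\le M\,P(\mathcal A).
\]
We construct two kinds of moves, each from the other.

A \emph{repair} covers a hole at the root. It fails outside $\Ev_T$, and fails with negligible probability given $\Ev_T$. Its output has exactly one seed of depth at most $T$, located at depth $T$, and satisfies $B_\HH(X')=B_\HH(X)\cup\{\text{root}\}$.

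A \emph{removal} does without a seed at a given vertex $w$ of depth $J$. It fails outside $\Ev_J$. Its output lies in $\Ev_J$ and satisfies $B_\HH(X')=B_\HH(X\cup w)$.

\subsection{From repairs to removals}

\begin{lemma}\label{rem}
Let $k\ge0$ be an integer and $M\ge1$. Suppose that $k=0$, or that a repair of load at most $M$ exists. Then there is a removal of load at most $[(L^4+1)M]^k$. Its success probability is at least $\Pr(\Po(u_*)\le k)$ minus a negligible term.
\end{lemma}

\begin{proof}
Let $D=B(w)\cap\HH$. Let $A$ be the set of holes of $X$ in $D$, and $S(X)$ the set of vertices of $D$ covered at most once. We need three estimates.

First, $\sum_{a\in\HH}|B(a)\setminus\HH|\le TK$, and each term is at most $2K/3$. By \eqref{cvx}, the absence of seeds outside $\HH$ creates at most $2Tp^{1/6}$ extra holes on average. So $\E|A|\le u+1$ and, by Lemma~\ref{poi}(a), the law of $|A|$ is within a negligible distance of $\Po(p|D|)$. Note that $p|D|\le u_*$.

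Second, let $a'$ be a proper ancestor of $a\in D$. At least $(b-1)b^{T-1}\ge K/6$ descendants of $a'$ lie in $B(a')\setminus B(a)$. Hence $A$ contains such a pair with probability at most $2T(u+1)p^{1/6}$.

Third, delete each seed independently with probability $1/L$. Every vertex of $S(X)$ is then a hole with probability at least $1/L$. So, with probability at least $1/(2L)$, a fraction at least $1/(2L)$ of them are holes. The thinned configuration follows the prior with $u$ replaced by $(e+o(1))u$. By the first estimate, it has more than $L^3/2$ holes in $D$ with negligible probability. Therefore $\Pr(|S(X)|>L^4)$ is negligible.

\emph{The move.} Fail unless $\Ev_J$ holds, $|A|\le k$, $|S(X)|\le L^4$, and no element of $A$ is an ancestor of another. Otherwise run the repair independently in each $\HH_a$, $a\in A$, and fail if any repair fails.

Given that $a$ is a hole, the configuration in $\HH_a$ has law $P(\cdot|\Ev_T)$. Failed repairs thus contribute at most $u+1$ times a negligible probability. Also $1-P(\Ev_J)\le2\Lambda\gamma$. This gives the success probability.

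A repair at $a$ changes only seeds at least $T$ levels below $a$, and these cover nothing outside $\HH_a$. Hence $X'\in\Ev_J$ and $B_\HH(X')=B_\HH(X)\cup A=B_\HH(X\cup w)$.

\emph{The load.} The subtrees $\HH_a$ are disjoint, so each fixed $A$ contributes a measure at most $M^{|A|}P$ to the output law. It remains to count the sets $A$ that can produce a given $X'$.

We have $A\subset S(X')$. Every vertex of $S(X')$ that is not a proper descendant of an element of $A$ belongs to $S(X)$. Scan $S(X')$ in a fixed order of increasing depth, discarding the proper descendants of each element of $A$ when it is met. At most $L^4$ vertices are scanned. The at most $k$ positions at which elements of $A$ appear determine $A$, which leaves at most $(L^4+1)^k$ possibilities.
\end{proof}

\subsection{From removals to repairs}

\begin{lemma}\label{rep}
Suppose that a removal has load $M'\le K^{1-\varepsilon/2}$ and success probability $\sigma\ge e^{-O(\sqrt L)}$. Then there is a repair of load at most $1/\sigma$.
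\end{lemma}

\begin{proof}
We run the removal backwards. By symmetry it exists for every $w$ of depth $J$. Define a measure on pairs $(U,Y)$ of configurations of $\HH$ by
\[
\nu=\frac z{P(\Ev_J)}\sum_w\Pr\big(\text{success},\ (X',X\cup w)\in\cdot\,\big).
\]
On its support $U\in\Ev_J$ and $B_\HH(U)=B_\HH(Y)$, and $Y$ has exactly one seed of depth at most $J$, located at depth $J$.

Adding a seed multiplies the prior weight by $z$, and $Y$ determines $w$. So the $Y$-marginal of $\nu$ is at most $P/P(\Ev_J)$. The $U$-marginal has a density $f$ with respect to $P(\cdot|\Ev_J)$, and
\[
f\le zb^JM'\le K^{-\varepsilon/2+o(1)},\qquad\E[f|\Ev_J]\ge zb^J\sigma .
\]

\emph{The move.} Let $a$ be the root, and condition on $\Ev_T$. The subtrees $\HH_h$ with $h$ at depth $T-J$ carry independent configurations $X_h$ of law $P(\cdot|\Ev_J)$. The sum $F=\sum_hf(X_h)$ has mean $\mu\ge zb^T\sigma\ge2\sigma$ and variance at most $\mu K^{-\varepsilon/2+o(1)}$.

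Fail if $F<\mu/2$, which has negligible probability by Chebyshev's inequality. Otherwise choose $h$ with probability $f(X_h)/F$, and replace $X_h$ by a sample $Y$ from $\nu(\cdot|U=X_h)$.

\emph{The load.} Since $1/F\le2/\mu$, the bound on the $Y$-marginal shows that each $h$ contributes at most $(2/\mu)P$ to the output law. The output has a single seed of depth at most $T$, located at depth $T$, and this seed determines $h$. The load is therefore at most $2/\mu\le1/\sigma$.

\emph{The snapshot.} The covered set does not change inside $\HH_h$. Outside $\HH_h$, the new seeds cover exactly the vertices within distance $T-J$ of $h$. These include $a$ and everything that the old seeds covered there. Put
\[
D_h=(B_{T-J}(h)\cap\HH)\setminus(\HH_h\cup\{a\}).
\]
We declare a further failure if some vertex of $D_h$ is not covered by a seed outside $\HH_h$. On success, $a$ is then the only newly covered vertex.

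For fixed $h$ this last event is independent of $X_h$. If its probability is $\beta$, it adds at most $(2/\mu)\sum_h\beta\,\E f(X_h)=2\beta$ to the failure probability.

To bound $\beta$, take $a'\in D_h$. The sites of $B(a')$ outside $B(a)\cup\HH_h$ lie in $\HH$ and are unaffected by the conditioning. There are at least $(b-1)b^{T-1}\ge K/6$ of them, so \eqref{cvx} applies with $n\le\omega(a,a')+|B(a')\cap\HH_h|$. Counting by distance from $h$ gives
\begin{equation}\label{out}
|D_h|\le2K/\Lambda,\qquad\sum_{a'\in D_h}|B(a')\cap\HH_h|\le TK .
\end{equation}
A vertex of $D_h$ of depth $r$ lies in the subtree of the vertex of depth $\lceil r/2\rceil$ on the path from $a$ to $h$. There are thus at most $b^{r/2}$ such vertices, and \eqref{geo} gives $\sum_{a'\in D_h}\omega(a,a')\le8TK$. Altogether $\beta\le2u/\Lambda+18Tp^{1/6}$, which is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{t1}(i)}

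Set $\alpha_0=0$, $\alpha_1=\kappa^{-2}$, and $\alpha_{n+1}=\alpha_n/(1-\varepsilon)$ for $n\ge1$. Stop at the first $\alpha_n>1$. The number of steps depends only on $\varepsilon$. We claim that at each step Lemma~\ref{rem}, with $k=\lfloor\alpha_nu_*\rfloor$, gives a removal of load at most $K^{1-\varepsilon/2}$.

For $n=0$ the load is at most $1$. Suppose that the claim holds for some $\alpha_n\le1$. By Stirling's formula, the success probability is at least $\exp[-\varphi(\alpha_n)u_*-O(\ln L)]$. Lemmas~\ref{rep} and \ref{rem} then give the next removal, with load at most
\[
\exp[\alpha_{n+1}\varphi(\alpha_n)u_*^2+o(L)]\le K^{1-\varepsilon+o(1)}.
\]
Here we used $\alpha\varphi(\alpha)\le\kappa^{-2}$ for $n\ge1$, and $\varphi(0)=1$ for $n=0$. This proves the claim. At the last step $\alpha_n>1$, so the removal succeeds with probability $1-o(1)$. Let $M'\le K^{1-\varepsilon/2}$ be its load.

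Return to the full tree, and choose $\HH$ so that the vertex $w$ of interest has depth $J$. Apply the removal in $\HH$ and keep all other seeds. Fail also if some vertex of $B(w)\setminus\HH$ is not covered by a seed outside $\HH$. The counts in \eqref{out} apply to this set, so this has probability at most $2u/\Lambda+2Tp^{1/6}$.

On success, $X'$ and $X\cup w$ have the same snapshot on the whole tree, and they agree outside $B_\ell(w)$ for all large $\ell$. The estimator $\pi=\E[x_w|\Ob,X\setminus B_\ell(w)]$ thus takes the same value on both, although $w$ is a seed in only one of them. Restricted to success, the law of $X\cup w$ is at most $P/z$, and that of $X'$ is at most $M'P$. Hence
\begin{align*}
\E(x_w-\pi)^2&\ge\E\Big[z(1-\pi(X'))^2+\frac{\pi(X')^2}{M'};\,\text{success}\Big]\\
&\ge\frac{(1-o(1))\,z}{1+zM'}=(1-o(1))\gamma .
\end{align*}
This says that $q_1=o(1)$. \qed

\section{A sum rule for the susceptibility}\label{aD}

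\subsection{Finite graphs}

Let $V$ be finite. Let the data $\Da(X)$ record, for a fixed list of subsets of $V$, which of them contain a seed. This includes full snapshots, partial snapshots and revealed values of $x_j$. The property we need is that $\Da(X\cup S)$ is a function of $\Da(X)$ for each fixed $S$.

Let $f(X)\in[0,1]$ depend only on the sites in a set $F$. Put $g(X)=\E[f|\Da(X)]$ and $\mathcal M=\E(f-g)^2$. Give each site its own seed probability $\gamma_j$. Since $g$ minimizes the squared error, it can be held fixed when differentiating:
\[
(1-\gamma_j)\frac{\partial\mathcal M}{\partial\gamma_j}=\E\big[(f-g)^2(X\cup j)\big]-\mathcal M .
\]
For $j\notin F$ we have $f(X\cup j)=f(X)$. Also $g(X\cup j)$ is a function of $\Da(X)$, and $f-g$ is orthogonal to all such functions. Therefore
\begin{equation}
(1-\gamma_j)\frac{\partial\mathcal M}{\partial\gamma_j}=\E\big[(g(X\cup j)-g(X))^2\big]=:\mathcal I_j .
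\end{equation}
For $j\in F$ we use $|\partial\mathcal M/\partial\gamma_j|\le1$. Now set all $\gamma_j=\gamma$. Since $\mathcal M\le\mathrm{Var}f$ vanishes at $\gamma=0$ and $\gamma=1$, integration gives
\begin{equation}\label{infl}
\int_0^1\sum_{j\notin F}\mathcal I_j\,d\gamma\le|F| .
\end{equation}

Next let $S$ be disjoint from $F$, and put $x_S=\prod_{j\in S}x_j$. Define $g_S=\E[f|\Da(X\cup S)]=\E[g|\Da(X\cup S)]$. Given $x_S=1$, the configuration has the law of $X\cup S$. Also $\Da(X\cup S)=\Da(X)$ whenever $\langle x_S\rangle>0$. It follows that
\[
\langle fx_S\rangle-\langle f\rangle\langle x_S\rangle=\langle x_S\rangle(g_S-g).
\]
Among functions of $\Da(X\cup S)$, $g_S$ is the best approximation to $g$. Hence
\begin{equation}\label{cov}
\E(\langle fx_S\rangle-\langle f\rangle\langle x_S\rangle)^2\le\E(g(X\cup S)-g(X))^2 .
\end{equation}
Taking $f=x_i$ and $S=\{j\}$ in \eqref{infl} and \eqref{cov} proves \eqref{sum}.

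For general $S$, add its elements one at a time. The right side of \eqref{cov} is then at most $|S|\gamma^{-|S|}\sum_{j\in S}\mathcal I_j$. Every local observable, such as an infection time truncated at $T$, is a linear combination of finitely many $x_S$. On graphs of bounded degree its susceptibility therefore has a bounded integral over $[\gamma_0,1]$, uniformly in $N$, for every $\gamma_0>0$.

\subsection{The infinite tree}

At radius $\ell$, the law of $X\cap B_\ell(i)$ under either conditioning comes from data of the above type on the finite set $B_{\ell+2T}(i)$. So \eqref{sum} holds with $j$ restricted to $B_\ell(i)$. Each conditional covariance converges as $\ell\to\infty$, by forward martingale convergence in the uninformed case and backward convergence in the informed case. Fatou's lemma gives \eqref{sum} in the limit.

\subsection{Concentration of the overlap}

Let $C_{ij}=\langle x_ix_j\rangle-\langle x_i\rangle\langle x_j\rangle$ and $\Gamma(\gamma)=N^{-2}\sum_{i,j}\E C_{ij}^2$. By \eqref{sum}, $\int_0^1\Gamma\,d\gamma\le2/N$.

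Put $\zeta=(|X|-\gamma N)/[\gamma(1-\gamma)]$. Then $\partial_\gamma\ln P(\Ob)=\langle\zeta\rangle$, and $|\partial_\gamma\langle h\rangle|\le\langle|\zeta|\rangle$ for any observable $h\in[0,1]$. Thus $|\Gamma'|$ is at most a universal constant times $\E|\zeta|\le\sqrt{N/[\gamma(1-\gamma)]}$. Averaging over an interval of length $N^{-3/4}$ around $\gamma$ gives $\Gamma(\gamma)\le C'_\gamma N^{-1/4}$. Finally,
\[
\E[\langle Q^2\rangle-\langle Q\rangle^2]\le\frac2{N^2}\sum_{i,j}\E|C_{ij}|\le2\sqrt{\Gamma(\gamma)},
\]
which proves \eqref{therm} and completes the proof of Theorem~\ref{t3}. \qed

\end{document}
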